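\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}

\newcommand{\lie}{\mathfrak}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{On Korn's inequality for nilpotent Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 22E25; Secondary: 20F65, 35H10, 37A20}
\keywords{Nilpotent Lie groups; quasi-isometries; Korn's inequality}

\begin{document}

\begin{abstract}
We prove that every simply connected nilpotent Lie group satisfies a Korn
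inequality modulo a characteristic ideal of step at most two. This bound on
the step is optimal. As a consequence, deformations of an ergodic action along
its orbits are trivial modulo that ideal. We also show that the same conclusion
for an arbitrary quasi-isometry would imply the conjectured quasi-isometric
classification of nilpotent groups. We do not prove the conjecture itself.
\end{abstract}

\maketitle

\section{Introduction}

The Maurer--Cartan equation
\begin{equation}
\label{eq:MC}
 d\omega+\tfrac12[\omega,\omega]=0
\end{equation}
characterizes the logarithmic derivatives $\omega=F^{-1}dF$ of maps
$F:G\to H$ between simply connected nilpotent Lie groups. Constant solutions
are homomorphisms, while quasi-isometries give bounded solutions. A well-known
conjecture asserts that quasi-isometric groups $G$ and $H$ are isomorphic
\cite[Conjecture 19.114]{Cor}.

Pansu \cite{Pan} proved that $G$ and $H$ have the same associated graded group.
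Shalom \cite{Sha}, Sauer \cite{Sau} and Gotfredsen--Kyed \cite{GotKye} obtained
the invariance of the Betti numbers and of the cohomology algebra; see
\cite{AntYou} for an approach by ergodic averages of differential forms. Dehn
functions distinguish further pairs of groups \cite{LloPalTes}.

One would like to produce a constant solution of \eqref{eq:MC} by averaging a
bounded one. The quadratic term stands in the way, so it matters which
components of $\omega$ can fluctuate at large scales. Some certainly can: there
are central shears \cite{Xie}, contact flows on the Heisenberg group
\cite{KorRei}, and shears of jet spaces \cite{War,NicWar}. The purpose of this
paper is to bound these fluctuations for the linearized equation, with no
hypothesis on the group.

\subsection{Statement of results}

Let $G$ be a simply connected nilpotent Lie group. Elements of $\lie g$ are
left-invariant vector fields, and a general vector field is a function
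$\xi:G\to\lie g$. The Lie derivative along $\xi$ of the Maurer--Cartan form is
the $\lie g$-valued $1$-form $D\xi$ given by
\[
 D_X\xi=X\xi+[X,\xi],\qquad X\in\lie g.
\]
It plays the role of the strain in elasticity.

\begin{theorem}
\label{thm:Korn}
There is a characteristic ideal $\lie f\subseteq\lie g$ with
$[\lie f,[\lie f,\lie f]]=0$ such that, for every $1<p<\infty$,
\[
 \|\xi \bmod \lie f\|_{L^p(G)}\le C_p\,\|D\xi\|_{L^p(G)},
 \qquad \xi\in C_c^\infty(G,\lie g).
\]
\end{theorem}

The constant does not depend on the support of $\xi$. Since $G$ is amenable,
there is no inequality of this kind for scalar functions. The ideal cannot in
general be taken abelian (Section \ref{sec:examples}).

To state the nonlinear results, let $G$ act continuously on the right of a
compact metrizable space $\Omega$, with an ergodic invariant probability
measure $\mu$. Let $\cA$ be the algebra of functions which are smooth along
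almost every orbit and lie, with all their derivatives, in $L^p(\mu)$ for every
$p<\infty$. Let $\cA_b$ be the Fr\'echet algebra of functions which are
continuous together with all their derivatives along the orbits. If $H$ is a
simply connected nilpotent Lie group, each $u=\exp\zeta$ with
$\zeta\in\cA\otimes\lie h$ acts on the solutions of \eqref{eq:MC} in
$\cA\otimes\lie g^*\otimes\lie h$ by
\[
 \omega^u=\Ad_u^{-1}\omega+u^{-1}du .
\]

\begin{definition}
A solution $\omega$ is \emph{straight modulo} an ideal
$\lie n\subseteq\lie h$ if some $\omega^u$ is constant modulo $\lie n$.
\end{definition}

A pointwise invertible solution in $\cA_b\otimes\lie g^*\otimes\lie g$ defines
a new action of $G$ with the same orbits. We call it a
\emph{reparametrization}.

\begin{theorem}
\label{thm:paths}
Every reparametrization which is joined to the constant form $\id$ by a $C^1$
path of reparametrizations is straight modulo $\lie f$.
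\end{theorem}

No Diophantine condition is imposed on the action, and the path may be
arbitrarily long. The next theorem explains the interest of step two. Its terms
are defined in Section \ref{sec:QI}, where we recall that a stationary
quasi-isometry exists whenever $G$ and $H$ are quasi-isometric.

\begin{theorem}
\label{thm:criterion}
If a stationary quasi-isometry from $G$ to $H$ is straight modulo an ideal of
step at most two, then $G$ and $H$ are isomorphic.
\end{theorem}

These results fall short of the conjecture. What is missing is the conclusion
of Theorem \ref{thm:paths} for a stationary quasi-isometry which is not known
to be a deformation of an isomorphism. We have not been able to prove this.

The proof of Theorem \ref{thm:Korn} rests on a dichotomy. In step at least
three, some coadjoint orbit contains a curve of non-zero acceleration. If the
acceleration is tangent to the orbit, a component of $\xi$ solves a heat
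equation up to errors controlled by $D\xi$. If not, it solves a parabolic
equation of order four. In both cases we treat one vector field as an operator
of higher degree, and import an estimate from a graded group.

\begin{remark}
The preprint \cite{Das} announces a proof of the conjecture through the
stronger claim that integrable measure equivalence determines the Malcev
completion. That claim conflicts with the constructions of \cite{DelLloTes},
and we regard the conjecture as open.
\end{remark}

\section{Vector fields on nilpotent groups}
\label{sec:fields}

Fix an inner product on $\lie g$. We write $\|\cdot\|_p$ for the $L^p$ norm,
and $\|\cdot\|_{k,p}$ for the sum of the $L^p$ norms of the left-invariant
derivatives of order at most $k$. Constants implied by $\lesssim$ never depend
on the functions being estimated.

Let $X\cdot f=-f\circ\ad_X$ be the coadjoint action on $f\in\lie g^*$. By the
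definition of $D$,
\[
 X\big(f(\xi)\big)=(X\cdot f)(\xi)+f(D_X\xi).
\]
Iterating, for $P\in U(\lie g)$ of order at most $k+1$ we obtain
\begin{equation}
\label{eq:symbol}
 \big\|P\big(f(\xi)\big)-(P\cdot f)(\xi)\big\|_p\lesssim\|D\xi\|_{k,p}.
\end{equation}
The derivatives on the right can be absorbed by smoothing.

\begin{lemma}
\label{lem:smoothing}
There is a linear operator $S$ on $C_c^\infty(G,\lie g)$ such that, for all $k$
and $p$,
\[
 \|S\xi-\xi\|_p+\|DS\xi\|_{k,p}\lesssim\|D\xi\|_p .
\]
\end{lemma}

\begin{proof}
Take $\varphi\in C_c^\infty(G)$ of integral one and put
\[
 S\xi(x)=\int_G\varphi(g)\Ad_g\xi(xg)\,dg .
\]
The bound for $S\xi-\xi$ follows by integrating the identity
\[
 \tfrac{d}{dt}\Ad_{\exp tY}\xi(x\exp tY)=\Ad_{\exp tY}(D_Y\xi)(x\exp tY)
\]
and using the right invariance of Haar measure. Next,
\[
 D_XS\xi(x)=\int_G\varphi(g)\Ad_g\big(D_{\Ad_g^{-1}X}\,\xi\big)(xg)\,dg .
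\]
So each component of $DS\xi$ is a finite sum of terms
$\int\psi(x^{-1}y)e(y)\,dy$, with $\psi\in C_c^\infty(G)$ fixed and $e$ a
component of $D\xi$. Left-invariant derivatives in $x$ only change $\psi$, and
Young's inequality applies.
\end{proof}

\begin{definition}
A functional $\ell\in\lie g^*$ is \emph{rigid} if, for every $1<p<\infty$, one
has $\|\ell(\xi)\|_p\lesssim\|D\xi\|_p$ on $C_c^\infty(G,\lie g)$. The
\emph{flexible ideal} $\lie f$ is the common kernel of the rigid functionals.
\end{definition}

The rigid functionals form a linear subspace, which is therefore the
annihilator of $\lie f$. If $a$ is an automorphism, then
\[
 D_{aX}(a\circ\xi\circ a^{-1})=a\circ(D_X\xi)\circ a^{-1},
\]
so this subspace is invariant under all automorphisms. Thus $\lie f$ is a
characteristic ideal, and the inequality of Theorem \ref{thm:Korn} holds by
definition. Our task is to bound the step of $\lie f$.

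\section{Dilations}
\label{sec:dilations}

We use three results about a graded nilpotent Lie group of homogeneous
dimension $Q$. Let $P$ be a left-invariant differential operator, homogeneous
of degree $m$ under the dilations $\delta_\lambda$.
\begin{enumerate}
\item If $\pi(P)$ is injective on smooth vectors for every non-trivial
 irreducible unitary representation $\pi$, then $P$ is hypoelliptic
 \cite{HelNou}.
\item If $P$ and its transpose are hypoelliptic and $0<m<Q$, there is a
 distribution $K$, smooth away from the identity and homogeneous of degree
 $m-Q$, such that $h=Ph*K$ for all test functions $h$ \cite[\S2]{Fol}.
\item Convolution with a distribution which is smooth away from the identity
 and homogeneous of degree $-Q$ is bounded on $L^p$ for $1<p<\infty$
 \cite[\S1]{Fol}.
\end{enumerate}
The group $G$ need not have dilations. We therefore lift to a free nilpotent
group, in the manner of Rothschild--Stein \cite{RotSte}, and return by
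Calder\'on's transference argument \cite{Cal}.

\begin{proposition}
\label{prop:parabolic}
Let $X,Y\in\lie g$, $1<p<\infty$ and $h\in C_c^\infty(G)$. Then
\begin{align}
 \|X^2h\|_p&\lesssim\|(X^2+Y)h\|_p, \label{eq:heat}\\
 \|[X,Y]h\|_p&\lesssim\|(X^4+Y)h\|_p+\|(X^4+Y)^2h\|_p. \label{eq:quartic}
\end{align}
\end{proposition}

\begin{proof}
Let $\widetilde G$ be the free nilpotent Lie group on two generators, also
denoted $X,Y$, whose step is at least two and at least that of $G$. We first
prove the estimates on $\widetilde G$.

For $m=2$ or $4$, give $X$ degree $1$ and $Y$ degree $m$. Then $P=X^m+Y$ is
homogeneous of degree $m$, and $Q\ge 1+m+(m+1)>2m$. Suppose $\pi(P)v=0$ for a
smooth vector $v$. The real part of $\langle\pi(P)v,v\rangle$ is
$\pm\|\pi(X)^{m/2}v\|^2$, so $\pi(X)v=0$, and then $\pi(Y)v=0$. Hence $v$ is
invariant, and $v=0$ if $\pi$ is non-trivial and irreducible. The same holds
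for the transpose $X^m-Y$. Thus (2) applies to both $P$ and $P^2$.

For $m=2$ we have $X^2h=Ph*X^2K$, and \eqref{eq:heat} follows from (3).

For $m=4$, the fundamental solution of $P^2$ gives $[X,Y]h=P^2h*k$, where $k$
is homogeneous of degree $8-5-Q=3-Q$. Use a smooth cutoff to write
$k=k_0+k_1$, with $k_0$ compactly supported and $k_1$ zero near the identity.
Then $k_0\in L^1$. Integration by parts gives $P^2h*k_1=Ph*P'k_1$, with $P'$
right-invariant and homogeneous of degree $4$. The function $P'k_1$ is smooth
and homogeneous of degree $-1-Q$ near infinity, so it too lies in $L^1$. This
proves \eqref{eq:quartic}.

Now let $\rho:\widetilde G\to G$ be the homomorphism determined by $X$ and $Y$.
Fix a non-zero $\chi\in C_c^\infty(\widetilde G)$, and for $x\in G$ put
\[
 h_{x,R}(g)=\chi(\delta_{1/R}g)\,h(x\rho(g)).
\]
Every left-invariant derivative of $\chi\circ\delta_{1/R}$ is $O(1/R)$. So for
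each left-invariant operator $A$ on $\widetilde G$,
\[
 \lim_{R\to\infty}R^{-Q}\int_G\|Ah_{x,R}\|_{L^p(\widetilde G)}^p\,dx
 =\|\chi\|_p^p\,\|\rho(A)h\|_{L^p(G)}^p .
\]
Applying the estimates on $\widetilde G$ to $h_{x,R}$, taking $p$th powers and
integrating over $x$, we obtain the estimates on $G$.
\end{proof}

\section{The flexible ideal I: Coadjoint orbits}
\label{sec:orbits}

\begin{lemma}
\label{lem:dichotomy}
Let $\lie n$ be a real nilpotent Lie algebra of step at least three. There are
$f\in\lie n^*$ and $X,Y\in\lie n$ such that one of the following holds:
\begin{enumerate}
\item[(a)] $(X^2+Y)\cdot f=0$ and $X^2\cdot f\ne0$;
\item[(b)] $(X^4+Y)\cdot f=0$ and $[X,Y]\cdot f\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\lie n^j$ for the lower central series, with $\lie n^1=\lie n$. Suppose
$[X,[X,V]]\in\lie n^4$ for all $X,V$. Then $[X,[Y,V]]$ is alternating in its
three arguments modulo $\lie n^4$, and the Jacobi identity gives
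$3[X,[Y,V]]\in\lie n^4$. This forces $\lie n^3=\lie n^4$, contrary to the
assumption on the step. We can therefore choose $X\in\lie n$ and
$f\in\lie n^*$, vanishing on $\lie n^4$, with $X^2\cdot f\ne0$. Note that
$X^3\cdot f=0$.

If $X^2\cdot f\in\lie n\cdot f$, then (a) holds for a suitable $Y$.

Suppose not. The subspace $\lie n\cdot f$ is the annihilator of the radical of
the skew form $f([\,\cdot\,,\cdot\,])$. Hence there is $Y$ with $Y\cdot f=0$
and $(X^2\cdot f)(Y)\ne0$. Then $(X^4+Y)\cdot f=0$, while
\[
 ([X,Y]\cdot f)(X)=f([X,[X,Y]])=(X^2\cdot f)(Y)\ne0 .
\]
This is (b).
\end{proof}

\section{The flexible ideal II: Step}
\label{sec:step}

We apply the dichotomy to the flexible ideal itself.

\begin{proof}[Proof of Theorem \ref{thm:Korn}]
Let $\Pi:\lie g\to\lie f$ be the orthogonal projection. Given
$\xi\in C_c^\infty(G,\lie g)$, write
\[
 S\xi=\eta+\zeta,\qquad \eta=\Pi S\xi .
\]
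The components of $\zeta$ have the form $\ell(S\xi)$ with $\ell$ rigid. Since
$\lie f$ is an ideal, $P\cdot\ell$ is rigid for every $P\in U(\lie g)$. Thus
\eqref{eq:symbol} and Lemma \ref{lem:smoothing} give
$\|\zeta\|_{k,p}\lesssim\|D\xi\|_p$ for all $k$. Consequently
\begin{equation}
\label{eq:eta}
 \|D\eta\|_{k,p}\le\|DS\xi\|_{k,p}+\|D\zeta\|_{k,p}\lesssim\|D\xi\|_p .
\end{equation}
As $\eta$ takes values in $\lie f$, the estimate \eqref{eq:symbol} holds for
$\eta$ with $f\in\lie f^*$, $P\in U(\lie f)$ and the coadjoint action of
$\lie f$.

Suppose that $\lie f$ has step at least three, and take $f,X,Y$ from Lemma
\ref{lem:dichotomy} with $\lie n=\lie f$. Put
\[
 (P,A)=\begin{cases}
  (X^2+Y,\;X^2)&\text{in case (a)},\\
  (X^4+Y,\;[X,Y])&\text{in case (b)}.
 \end{cases}
\]
Then $P\cdot f=0$, and $\ell=A\cdot f$ is a non-zero element of $\lie f^*$. Let
$h=f(\eta)$. By \eqref{eq:symbol} and \eqref{eq:eta},
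\[
 \|Ph\|_p+\|P^2h\|_p+\|Ah-\ell(\eta)\|_p\lesssim\|D\xi\|_p .
\]
Proposition \ref{prop:parabolic} bounds $\|Ah\|_p$ by the first two terms.
Therefore
\[
 \|\ell(\Pi\xi)\|_p\lesssim\|\ell(\eta)\|_p+\|S\xi-\xi\|_p\lesssim\|D\xi\|_p .
\]
This holds for every $1<p<\infty$, so $\ell\circ\Pi$ is rigid. But it does not
vanish on $\lie f$, a contradiction.
\end{proof}

\section{Stationary forms}
\label{sec:stationary}

Let $(\Omega,\mu)$ and $\cA$ be as in the introduction. Equivalently, $\cA$
consists of the functions which are smooth vectors in $L^p(\mu)$ for all
$p<\infty$. Norms in this section refer to $\mu$, and $\EE$ is the mean.

Let $V$ be a finite-dimensional $\lie g$-module on which $\lie g$ acts
nilpotently. A \emph{form} with values in $V$ is an element of
$\cA\otimes\Lambda^\bullet\lie g^*\otimes V$, and $D$ denotes the
Chevalley--Eilenberg differential of $\cA\otimes V$. For the adjoint module
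this extends our earlier notation. The mean commutes with $D$.

The following is a version, with nilpotent coefficients, of the vanishing of
reduced cohomology on which \cite{Sha} is based.

\begin{lemma}
\label{lem:reduced}
If $\alpha$ is a closed $1$-form with values in $V$, there are
$\xi_j\in\cA\otimes V$ of mean zero such that $D\xi_j\to\alpha-\EE\alpha$ in
$L^p$ for every $p<\infty$.
\end{lemma}

\begin{proof}
Choose a central series $1=K_0\subset\dots\subset K_n=G$ of connected subgroups
with $\dim K_i=i$. Let $\EE_i$ be the conditional expectation onto
$K_i$-invariant functions. Since $K_i$ is normal, $\EE_i$ preserves $\cA$ and
commutes with $D$. By ergodicity, $\EE_n=\EE$. It suffices to approximate each
$\EE_i\alpha-\EE_{i+1}\alpha$ by exact forms. The means of the primitives can
then be subtracted without affecting the limit.

Let $Z\in\lie k_{i+1}\setminus\lie k_i$, and work in the subcomplex of forms
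with $K_i$-invariant coefficients. There, the flow $T_t$ of $Z$, acting on the
coefficients only, commutes with $D$. Cartan's formula reads
\[
 D\iota_Z+\iota_ZD=Z+N,
\]
where $Z$ differentiates the coefficients and $N$ is the action of $Z$ on
$\Lambda^\bullet\lie g^*\otimes V$. The operators $Z$, $N$ and $D$ commute, and
$N^m=0$ for some $m\geq1$. As $Z^m=Z^m-(-N)^m$ is divisible by $Z+N$, it maps
closed forms to exact forms.

Let $M_R=\frac1R\int_0^RT_t\,dt$. Then $1-M_R=ZB_R$, where the operator
$B_R=-\frac1R\int_0^R\int_0^tT_s\,ds\,dt$ commutes with $D$. So
$(1-M_R)^m\EE_i\alpha$ is exact. By the mean ergodic theorem, it converges in
every $L^p$ to $\EE_i\alpha-\EE_{i+1}\alpha$ as $R\to\infty$.
\end{proof}

\begin{proposition}
\label{prop:linear}
For $\xi\in\cA\otimes\lie g$ and $1<p<\infty$,
\begin{equation}
\label{eq:stationary}
 \|\xi\bmod\lie f\|_p\le C_p\|D\xi\|_p .
\end{equation}
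If $\alpha$ is a closed $\lie g$-valued $1$-form, then $\EE\alpha$ is a
derivation of $\lie g$, and there is a unique $\zeta\in\cA\otimes\lie g/\lie f$
of mean zero with
\[
 \alpha=\EE\alpha+D\zeta\mod\lie f .
\]
It satisfies $\|\zeta\|_{k+1,p}\lesssim\|\alpha\|_{k,p}$. All constants are
independent of the action.
\end{proposition}

\begin{proof}
Since $G$ has polynomial growth, there are $\chi_j\in C_c^\infty(G)$ with
$\|\chi_j\|_{L^p(G)}=1$ and $\|d\chi_j\|_{L^p(G)}\to0$. Apply Theorem
\ref{thm:Korn} to $g\mapsto\chi_j(g)\xi(wg)$, integrate the $p$th power over
$w\in\Omega$, and let $j\to\infty$. This gives \eqref{eq:stationary}.

The mean $\EE\alpha$ is a constant closed form, that is, a derivation. Take
$\xi_j$ from Lemma \ref{lem:reduced}. By \eqref{eq:stationary}, the sequence
$\xi_j\bmod\lie f$ is Cauchy in every $L^p$. Its limit $\zeta$ has mean zero,
$\|\zeta\|_p\lesssim\|\alpha\|_p$, and
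\[
 X\zeta=(\alpha-\EE\alpha)(X)-[X,\zeta]\mod\lie f,
\]
because the generators of the action are closed operators. Differentiating this
equation repeatedly gives $\zeta\in\cA\otimes\lie g/\lie f$ and the stated
bounds.

For uniqueness, suppose $D\zeta=0$ and $\EE\zeta=0$. In a basis for which
$\lie g$ acts by strictly triangular matrices, the components of $\zeta$ are
seen successively to be invariant, hence constant, hence zero.
\end{proof}

\section{Examples}
\label{sec:examples}

\begin{example}
Let $\lie g$ be the Heisenberg algebra, with $[X,Y]=Z$. The contact field
\[
 \xi=(Yh)X-(Xh)Y+hZ
\]
has $D\xi$ made up of derivatives of $h$ of weighted order two and three. Take
$h=R^2\chi\circ\delta_{1/R}$ with $0\ne\chi\in C_c^\infty(G)$ and $R$ large.
Then $\|D\xi\|_p\lesssim R^{4/p}$, while $\|\ell(\xi)\|_p\gtrsim R^{1+4/p}$ for
each $\ell\ne0$. Thus $\lie f=\lie g$, and step two is optimal in Theorem
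\ref{thm:Korn}.
\end{example}

\begin{example}
Let $\lie g=\RR X\ltimes V$ be the model filiform algebra of step $s\ge3$,
where $V$ has basis $e_1,\dots,e_s$ and $[X,e_j]=e_{j+1}$ for $j<s$. Write $x$
for the coordinate on $G/V$. For $\varphi(x)=R^s\sin(x/R)$, put
\[
 \xi=\sum_{j=0}^{s-1}(-1)^j\varphi^{(j)}(x)\,e_{s-j}.
\]
Then $D\xi=\pm\varphi^{(s)}\,dx\otimes e_1$ is bounded independently of $R$.
Applying \eqref{eq:stationary} on the circles $\RR/2\pi R\,\mathbb Z$, we see
that every rigid functional vanishes on $V$. Theorem \ref{thm:Korn} now gives
$\lie f=V$.
\end{example}

\begin{example}
Let $\lie b$ be the Heisenberg algebra, with centre $\RR Z$ and group $B$. It
acts on the space $V$ of polynomials on $B$ of weighted degree at most two.
Consider the jet algebra $\lie g=\lie b\ltimes V$ of \cite{NicWar}, which has
step three. We claim that $\lie f=\RR Z\ltimes V$, which is not abelian.

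Let $\Gamma$ be a lattice in $B$, let $\chi\in C^\infty(\Gamma\backslash B)$,
and put $h=R^3\chi\circ\delta_{1/R}$. Let $\xi(x)\in V$ be the Taylor
polynomial of weighted degree two of $g\mapsto h(xg^{-1})$ at the identity.
Only derivatives of $h$ of weighted order three and four occur in $D\xi$, so
$D\xi$ is bounded independently of $R\geq1$. Each non-zero functional on $V$
takes $\xi$ to a function of norm at least a multiple of $R$, for suitable
$\chi$. Hence $V\subseteq\lie f$, by \eqref{eq:stationary}.

Next, the functional $q\mapsto Zq$ on $V$, extended by zero on $\lie b$,
integrates to a homomorphism $y:G\to\RR$. For $\varphi(y)=R^2\sin(y/R)$, the
field $\eta=\varphi'(y)Z+\varphi(y)1$ satisfies
$D\eta=\varphi''(y)\,dy\otimes Z$. Thus $Z\in\lie f$. Any ideal larger than
$\RR Z\ltimes V$ has step three, which proves the claim.
\end{example}

\section{Deformations}
\label{sec:deformations}

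Let $\omega$ be a reparametrization. For $w\in\Omega$, the form
$g\mapsto\omega(wg)$ is the logarithmic derivative of a unique map
$F_w:G\to G$ fixing the identity. Since $\omega$ and $\omega^{-1}$ are bounded,
$F_w$ is a covering map, hence a diffeomorphism. The formula
$w*g=wF_w^{-1}(g)$ defines an action with the same orbits, generated by the
vector fields $\omega^{-1}X$. It has the same algebras $\cA_b$ and $\cA$.

The new action preserves the measure $|\det\omega|\,\mu$. Indeed, let $\nu$ be
the volume form along the orbits defined by $\omega$. As $\lie g$ is
unimodular, $\iota_{\omega^{-1}X}\nu$ is closed. So
$((\omega^{-1}X)h)\,\nu$ is exact for every $h\in\cA_b$, and exact forms of top
degree have mean zero. The sign of $\det\omega$ is almost everywhere constant,
so invariance follows. After normalization, this is an ergodic probability
measure.

\begin{proof}[Proof of Theorem \ref{thm:paths}]
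Let $(\omega_t)_{0\le t\le1}$ be the path, with $\omega_0=\id$. Differentiating
\eqref{eq:MC} gives $d\dot\omega_t+[\omega_t,\dot\omega_t]=0$. In other words,
$\dot\omega_t\omega_t^{-1}$ is a closed $\lie g$-valued form for the action
defined by $\omega_t$. By Proposition \ref{prop:linear},
\[
 \dot\omega_t=\Delta_t\omega_t+d\zeta_t+[\omega_t,\zeta_t]\mod\lie f,
\]
where $\Delta_t$ is a derivation depending continuously on $t$. The functions
$\zeta_t\in\cA\otimes\lie g/\lie f$ are bounded in each norm
$\|\cdot\|_{k,p}$, uniformly in $t$. By their uniqueness, they depend weakly
continuously on $t$ in each of the corresponding Sobolev spaces. In particular
they are Bochner integrable.

Let $A_t$ be the automorphisms defined by $\dot A_t=\Delta_tA_t$ and
$A_0=\id$. They preserve $\lie f$. Put
$\beta_t=A_t^{-1}\omega_t\bmod\lie f$ and $\zeta_t'=A_t^{-1}\zeta_t$. Then
\begin{equation}
\label{eq:ODE}
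 \dot\beta_t=d\zeta_t'+[\beta_t,\zeta_t'] .
\end{equation}
Solve $u_t^{-1}\dot u_t=\zeta'_t$ in $G/\exp\lie f$, with $u_0$ the identity.
By nilpotency, $\log u_t$ is a finite sum of iterated integrals of brackets of
the $\zeta'_s$, so it lies in $\cA\otimes\lie g/\lie f$. The forms
$\beta_0^{u_t}$ solve \eqref{eq:ODE} with the same initial value. This equation
is strictly triangular, so $\beta_1=\beta_0^{u_1}$.

Finally, lift $A_1(u_1)^{-1}$ to an element $u\in\exp(\cA\otimes\lie g)$. Then
$\omega_1^u=A_1$ modulo $\lie f$.
\end{proof}

\section{Quasi-isometries}
\label{sec:QI}

\subsection{Stationary quasi-isometries}

We use a standard construction; compare \cite{AntYou}. Let $F:G\to H$ be a
quasi-isometry. After mollifying with the centre of mass of \cite{KleMulXie},
which moves $F$ a bounded distance, we may assume that
$F^{-1}dF:G\to\lie g^*\otimes\lie h$ is bounded together with all its
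left-invariant derivatives.

The closure $\Omega$ of the left translates of $F^{-1}dF$ in the $C^\infty$
topology is compact, and $G$ acts on it by $(wg)(x)=w(gx)$. Every $w\in\Omega$
is the logarithmic derivative of a quasi-isometry $F_w$ fixing the identity,
with constants independent of $w$. Evaluation at the identity defines a
solution $\omega\in\cA_b\otimes\lie g^*\otimes\lie h$ of \eqref{eq:MC}. Since
$G$ is amenable, there is an ergodic invariant probability measure $\mu$. We
call $(\Omega,\mu,\omega)$ a \emph{stationary quasi-isometry}.

\begin{lemma}
\label{lem:onto}
The map $\lie g\to\lie h/[\lie h,\lie h]$ induced by $\EE\omega$ is surjective.
\end{lemma}

\begin{proof}
Otherwise there is a non-zero homomorphism $y:H\to\RR$ such that the closed
scalar form $dy\circ\omega$ has mean zero. By Lemma \ref{lem:reduced}, for each
$\varepsilon>0$ it equals $d\eta+r$ with $\eta\in\cA$ and
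$\|r\|_1\le\varepsilon$. Integrating along a geodesic gives
\[
 \EE\,|y(F_w(g))|\le2\|\eta\|_1+\varepsilon|g| .
\]
Hence the mean of $|y(F_w(g))|$, over $w\in\Omega$ and $g$ in the ball $B_R$,
is $o(R)$.

On the other hand, $F_w(B_R)$ lies in a ball of radius $CR$. The unit
neighbourhood of the part of that ball where $|y|\le\varepsilon R$ has about
$1/\varepsilon$ disjoint left translates inside a ball of radius $C'R$, for $R$
large. The groups $G$ and $H$ have polynomial growth of the same degree, so the
preimage of this part under $F_w$ has volume at most
$C''\varepsilon\,\mathrm{vol}(B_R)$. For small $\varepsilon$ we conclude that
$|y\circ F_w|>\varepsilon R$ on at least half of $B_R$, for every $w$. This is
a contradiction.
\end{proof}

\subsection{Averaging}

In step two, the obstruction to averaging \eqref{eq:MC} is a cup product. It
vanishes by the argument behind the multiplicativity theorem of \cite{Sau}.

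\begin{proof}[Proof of Theorem \ref{thm:criterion}]
Suppose that $\omega^u$ is constant modulo $\lie n$, and that
$\lie z=[\lie n,\lie n]$ commutes with $\lie n$. Write $\omega^u=L+a$, where
$L=\EE\omega^u$. Then $a$ has mean zero and takes values in $\lie n$, and $L$
is a homomorphism modulo $\lie n$. Through $L$, both $\lie n/\lie z$ and
$\lie z$ are nilpotent $\lie g$-modules, and the bracket
$\Lambda^2(\lie n/\lie z)\to\lie z$ is equivariant.

The mean of the Maurer--Cartan equation for $L+a$ is
\begin{equation}
\label{eq:mean}
 dL+\tfrac12[L,L]=-\tfrac12\EE[a,a].
\end{equation}
Subtracting this from the equation itself, we find that
$\bar a=a\bmod\lie z$ is closed. By Lemma \ref{lem:reduced}, there are
$\eta_j\in\cA\otimes\lie n/\lie z$ with $D\eta_j\to\bar a$ in $L^2$. Therefore
\[
 \EE[a,a]=\lim_j\EE[D\eta_j,\bar a]=\lim_jD\,\EE[\eta_j,\bar a].
\]
The coboundaries form a closed subspace of the finite-dimensional space
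$\Lambda^2\lie g^*\otimes\lie z$. So there is $b\in\lie g^*\otimes\lie z$ with
$\frac12\EE[a,a]=db+[L,b]$. Since $[b,b]=0$, equation \eqref{eq:mean} shows
that $L+b:\lie g\to\lie h$ is a homomorphism.

Modulo $[\lie h,\lie h]$ we have $\omega^u=\omega+d\log u$, and hence
$L+b=\EE\omega$. By Lemma \ref{lem:onto} and nilpotency, $L+b$ is surjective.
The degree of growth of $G$ is the sum of the dimensions of the terms of its
lower central series \cite{Gui}, so a quotient by a non-zero ideal has strictly
smaller degree. As $G$ and $H$ have the same degree, $L+b$ is an isomorphism.
\end{proof}

\begin{thebibliography}{KMX20}

\bibitem[AY24]{AntYou}
G.~Antonelli and R.~Young.
\newblock Ergodic maps and the cohomology of nilpotent Lie groups.
\newblock Preprint, arXiv:2405.18598, 2024.

\bibitem[Cal68]{Cal}
A.~P. Calder\'on.
\newblock Ergodic theory and translation-invariant operators.
\newblock {\em Proc. Nat. Acad. Sci. U.S.A.}, 59:349--353, 1968.

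\bibitem[Cor18]{Cor}
Y.~Cornulier.
\newblock On the quasi-isometric classification of locally compact groups.
\newblock In {\em New directions in locally compact groups}. Cambridge
University Press, 2018.

\bibitem[Das26]{Das}
K.~Das.
\newblock Integrable measure equivalence and Gromov's conjecture on nilpotent
groups.
\newblock Preprint, arXiv:2611.12009, 2026.

\bibitem[DLT25]{DelLloTes}
T.~Delabie, C.~Llosa Isenrich and R.~Tessera.
\newblock $L^p$ measure equivalence of nilpotent groups.
\newblock Preprint, 2025.

\bibitem[Fol75]{Fol}
G.~B. Folland.
\newblock Subelliptic estimates and function spaces on nilpotent Lie groups.
\newblock {\em Ark. Mat.}, 13:161--207, 1975.

\bibitem[GK22]{GotKye}
T.~Gotfredsen and D.~Kyed.
\newblock Cohomological induction and uniform measure equivalence.
\newblock {\em Fund. Math.}, 2022.

\bibitem[Gui73]{Gui}
Y.~Guivarc'h.
\newblock Croissance polynomiale et p\'eriodes des fonctions harmoniques.
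\newblock {\em Bull. Soc. Math. France}, 101:333--379, 1973.

\bibitem[HN79]{HelNou}
B.~Helffer and J.~Nourrigat.
\newblock Caract\'erisation des op\'erateurs hypoelliptiques homog\`enes
invariants \`a gauche sur un groupe de Lie nilpotent gradu\'e.
\newblock {\em Comm. Partial Differential Equations}, 4:899--958, 1979.

\bibitem[KMX20]{KleMulXie}
B.~Kleiner, S.~M\"uller and X.~Xie.
\newblock Pansu pullback and rigidity of mappings between Carnot groups.
\newblock Preprint, 2020.

\bibitem[KR95]{KorRei}
A.~Kor\'anyi and H.~M. Reimann.
\newblock Foundations for the theory of quasiconformal mappings on the
Heisenberg group.
\newblock {\em Adv. Math.}, 111:1--87, 1995.

\bibitem[LPT20]{LloPalTes}
C.~Llosa Isenrich, G.~Pallier and R.~Tessera.
\newblock Cone-equivalent nilpotent groups with different Dehn functions.
\newblock arXiv:2008.01211, 2020.

\bibitem[NW23]{NicWar}
S.~Nicolussi Golo and B.~Warhurst.
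\newblock Jet spaces over Carnot groups.
\newblock {\em Rev. Mat. Iberoam.}, 39, 2023.

\bibitem[Pan89]{Pan}
P.~Pansu.
\newblock M\'etriques de Carnot--Carath\'eodory et quasiisom\'etries des
espaces sym\'etriques de rang un.
\newblock {\em Ann. of Math. (2)}, 129:1--60, 1989.

\bibitem[RS76]{RotSte}
L.~P. Rothschild and E.~M. Stein.
\newblock Hypoelliptic differential operators and nilpotent groups.
\newblock {\em Acta Math.}, 137:247--320, 1976.

\bibitem[Sau06]{Sau}
R.~Sauer.
\newblock Homological invariants and quasi-isometry.
\newblock {\em Geom. Funct. Anal.}, 16:476--515, 2006.

\bibitem[Sha04]{Sha}
Y.~Shalom.
\newblock Harmonic analysis, cohomology, and the large-scale geometry of
amenable groups.
\newblock {\em Acta Math.}, 192:119--185, 2004.

\bibitem[War05]{War}
B.~Warhurst.
\newblock Jet spaces as nonrigid Carnot groups.
\newblock {\em J. Lie Theory}, 15:341--356, 2005.

\bibitem[Xie13]{Xie}
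X.~Xie.
\newblock Some examples of quasiisometries of nilpotent Lie groups.
\newblock arXiv:1308.3034, 2013.

\end{thebibliography}

\end{document}
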